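# Smith's theorem for two-receiver MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved in 1971 that the scalar Gaussian channel with a peak constraint has a capacity-achieving input with finitely many values. We prove the same for every polygonal constraint in the plane, at every signal-to-noise ratio (SNR). This covers every peak-limited MIMO optical intensity channel of rank two, with any number of transmitters. At high SNR the result persists under an average-intensity constraint. It can fail for convex constraint sets with analytic boundary, even when they are not discs. We also determine the high-SNR capacity of peak-limited MIMO channels of every rank to all orders: its exponential is a polynomial in the amplitude, up to an error smaller than every power.

## 1. The problem and the results

Let $Y=X+Z$, where $Z$ is standard Gaussian in $\mathbb R^n$ and $X$ is confined to a compact set $K$. Write $\operatorname{Cap}(K)=\max I(X;Y)$, in nats. The maximizing law is unique, and we call it the optimal input.

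The main example is the optical intensity channel
$$Y=H\xi+Z,\qquad \xi\in[0,A]^{n_T},\qquad \mathbb E\sum_k\xi_k\le\alpha A. \tag{1}$$
Projecting onto the range of $H$, we may take $n=\operatorname{rank}H$. Then $X=H\xi$ ranges over the polytope $AK_H$, where $K_H=H[0,1]^{n_T}$. Real MIMO channels with per-antenna amplitude limits also lead to such polytopes.

### Previous results

**Dimension one.** Smith [1] proved that the optimal input on $[-A,A]$ has finite support. Firdaus, Barletta and Dytso [2] proved a lower bound of order $A^{4/3}$ on its size. Fan, Zou, Gao and Wang [3] and Li [4] found the exact asymptotics. It is also shown in [3] that, for a constant $\alpha_*>0$,
$$\sqrt{2\pi e}\;e^{\operatorname{Cap}([-A,A])}=2(A+\alpha_*)+O(e^{-cA^{2/3}}). \tag{2}$$

**Optimal inputs for $n\ge2$.** For a ball, the support is a finite union of spheres [5, 6]. For general $K$, it is known to be nowhere dense and to lie in lower-dimensional manifolds [7, 8, 9].

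Finiteness follows from Smith's theorem for rectangular boxes, and from convexity for polytopes at low SNR. Dytso, Barletta and Kramer [10] treat small ellipses, where all the mass lies on the boundary. To my knowledge, finiteness at arbitrary SNR was open even for a parallelogram, that is, for the $2\times2$ channel with crosstalk. Smith's argument fails because an analytic function of two variables can attain its minimum along a curve.

**Capacity of (1).** Moser, Wang and Wigger [11] found the high-SNR capacity up to $o(1)$ for one receiver. The same precision was reached for MIMO channels in [12, 13], and for peak constraints in [8].

### New results

**Theorem 1.** *For every polygon $K\subset\mathbb R^2$, convex or not, the optimal input has finite support. More generally, for any compact $K\subset\mathbb R^2$, the support is finite as soon as its intersection with $\partial K$ is finite.*

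**Corollary 2.** *If $H$ has rank two, channel (1) has a capacity-achieving input with finitely many values in each of the following cases:*

1. *for every $A>0$, when $\alpha\ge n_T/2$, and in particular when there is only a peak constraint;*
2. *for every $\alpha>0$, when $A\ge A_0(H,\alpha)$.*

Both follow from a statement about arbitrary measures. Throughout, $\varphi$ is the standard Gaussian density in the relevant dimension.

**Theorem 3.** *Let $\mu$ be a finite positive measure on $\mathbb R^2$ with compact support $S$. Suppose that $\Pi=\operatorname{conv}S$ has nonempty interior and that $S$ has no accumulation point on $\partial\Pi$. Let $F$ be the entire extension of $\varphi*\log(\varphi*\mu)$. Then, for every $b\in\mathbb R^2$, the solutions of $\nabla F(z)=b$ in $\mathbb C^2$ are isolated.*

Inside $\Pi$, the measure is arbitrary. Recent finiteness theorems for the modes of finite Gaussian mixtures [14, 15] therefore do not apply. Moreover, $F$ is a smoothed logarithm of a mixture, not a mixture.

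One might expect that only rotational symmetry can produce an infinite support. This is false, so Theorem 1 needs a hypothesis on the boundary.

**Proposition 4.** *Let $\varsigma$ be any probability measure on the unit circle that is invariant under $\theta\mapsto-\theta$. There is a centrally symmetric, strictly convex body with real-analytic boundary whose optimal input lies on the boundary and has angular distribution $\varsigma$. If $\varsigma$ is not uniform, the body is not a disc.*

The last result holds in every dimension.

**Theorem 5.** *For every convex polytope $K\subset\mathbb R^n$ with nonempty interior, there is a polynomial*
$$P_K(A)=\operatorname{vol}(K)A^n+\alpha_*\operatorname{area}(\partial K)A^{n-1}+\cdots$$
*such that, for every $k$, as $A\to\infty$,*
$$(2\pi e)^{n/2}e^{\operatorname{Cap}(AK)}=P_K(A)+O(A^{-k}).$$

Taking $K=K_H$ gives the capacity of (1) for $\alpha\ge n_T/2$. Finitely many constants thus determine the whole expansion in $1/A$.

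I do not prove finiteness for $n\ge3$, or for an active average constraint with $A<A_0$. The proof gives no upper bound on the number of mass points.

**Idea of the main proof.** A non-isolated solution of $\nabla F=b$ lies on a complex curve of solutions, and this curve is unbounded. At complex infinity, each edge of $\Pi$ contributes an explicit exponential term to $\nabla F$, directed along that edge. These terms exclude the curve from an open cone. The maximum principle shows that no curve can avoid that cone.

## 2. Optimality conditions

The product $z\cdot w$ is complex bilinear, and $z^2=z\cdot z$. We write $\operatorname{Re}z^2$ for $\operatorname{Re}(z^2)$. Positive constants $c,C$ may change from line to line. Balls $B(x,r)$ are closed.

For a nonzero finite positive measure $\mu$ with compact support $S$, put
$$g=\varphi*\mu,\quad F=\varphi*\log g,\quad L(w)=\int e^{w\cdot a-|a|^2/2}d\mu(a),\quad m=\frac{\nabla L}{L}.$$
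For real $y$, the vector $m(y)$ is the mean of the posterior law $\pi_y(da)=\varphi(y-a)\mu(da)/g(y)$. Thus $m$ is bounded on $\mathbb R^n$, and
$$M(z)=\int_{\mathbb R^n}m(y)\varphi(y-z)\,dy$$
is entire. Since $g=\varphi L$, we have, for real $x$ and complex $z$,
$$F(x)=-\tfrac12|x|^2+O(1+|x|),\quad \nabla F(z)=M(z)-z,\quad \nabla^2F(x)=\mathbb E\operatorname{Cov}(\pi_{x+Z})-I. \tag{3}$$

We use the standard optimality conditions [1, 7]. Suppose that we also impose $\mathbb E\gamma(X)\le\mathcal E$, where $\gamma$ is continuous and $\min_K\gamma<\mathcal E$. If the resulting capacity is $\mathsf C$, there is $\lambda\ge0$ such that
$$D\big(N(x,I)\,\|\,P_Y\big)\le \mathsf C+\lambda(\gamma(x)-\mathcal E)\qquad(x\in K), \tag{4}$$
with equality on the support of the optimal input. Without a cost constraint, a law is optimal exactly when this divergence attains its maximum over $K$ at every support point.

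The left side of (4) is $-F(x)-h(Z)$. After multiplying the optimal law by a positive constant, we therefore obtain a measure $\mu$ on $K$ with
$$F+\psi\ge0\ \text{ on }K,\qquad F+\psi=0\ \text{ on }S, \tag{5}$$
where $\psi=\lambda\gamma$. Rescaling $\mu$ further adds a constant to $\psi$.

Parts (a) and (b) below follow the scalar argument in [3, Lemma 3.1].

**Lemma 6.** *Suppose that (5) holds, that $\psi$ is $\varepsilon$-Lipschitz with $0\le\varepsilon\le1$, and that $\psi(x)=0$ at a point $x\in K$. With constants depending only on $n$ and $k$, for all $a,y\in\mathbb R^n$:*

- *(a)* $\mu(B(a,1))\le Ce^{\varepsilon|a-x|}$;
- *(b)* $g(y)\ge ce^{-|y-x|^2}$;
- *(c)* $\int|a-y|^k\,\pi_y(da)\le C(1+|y-x|)^k$.

*Proof.* If $a'\in S\cap B(a,1)$, then $g(y)\ge c\,\mu(B(a,1))e^{-(|y-a'|+2)^2/2}$. Hence $-\psi(a')=F(a')\ge\log\mu(B(a,1))-C$. This gives (a).

By Jensen's inequality,
$$1\le e^{F(x)}\le(4\pi)^{-n/2}\int e^{-|a-x|^2/4}d\mu(a).$$
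By (a), the part outside a ball of fixed radius about $x$ is at most $1/2$. That ball therefore has mass at least $1/2$, which gives (b).

For (c), split the integral at $|a-y|=T$, where $T=3(1+|y-x|)$. The inner part is at most $T^k$. By (a) and (b), the outer part is at most $C\exp(|y-x|^2+|y-x|-T^2/4)\le C$. ∎

## 3. Reduction to Theorem 3

**Proposition 7.** *There is an absolute constant $\varepsilon>0$ with the following property. Suppose that $n=2$ and that (5) holds with an $\varepsilon$-Lipschitz function $\psi$. Suppose also that all but finitely many points of $S$ lie in a finite union of open subsets of $\mathbb R^2$ contained in $K$, on each of which $\psi$ is affine. Then $S$ is finite.*

*Proof.* Let $x$ be an accumulation point of $S$. It is a limit of distinct support points in one of the open sets. These points are local minima of $F+\psi$. So they satisfy
$$\nabla F=b,\qquad \nabla^2F\succeq0$$
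for one fixed $b$ with $|b|\le\varepsilon$. By continuity, so does $x$.

We claim that $x$ is interior to $\operatorname{conv}S$. Otherwise there is a unit vector $\nu$ with $\nu\cdot(x-a)\ge0$ for all $a\in S$. Draw $Z$, then draw $X'$ from $\pi_{x+Z}$, and set $V=\nu\cdot(x-X')\ge0$. By (3),
$$\mathbb EV=-\nu\cdot b\le\varepsilon,\qquad \mathbb EV^2\ge1.$$
Normalize $\mu$ so that $\psi(x)=0$. Lemma 6(c) gives $\mathbb EV^4\le C$. By Hölder's inequality,
$$1\le\mathbb EV^2\le(\mathbb EV)^{2/3}(\mathbb EV^4)^{1/3}\le C\varepsilon^{2/3},$$
which is false for small $\varepsilon$. This proves the claim.

If $S$ were infinite, the claim would verify the hypotheses of Theorem 3. But any accumulation point would be a non-isolated solution of an equation $\nabla F=b$. ∎

*Proof of Theorem 1.* The general assertion is Proposition 7 with $\psi=0$ and the open set $\operatorname{int}K$. On any line, the sum of $F$ and an affine function is real analytic and tends to $-\infty$, by (3). It therefore has finitely many zeros on that line. In particular, $S$ meets each side of a polygon in a finite set. ∎

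*Proof of Corollary 2.* Following [11, 13], let
$$\gamma(x)=\min\Big\{\sum_k\xi_k:\ \xi\in[0,A]^{n_T},\ H\xi=x\Big\}.$$
Channel (1) is equivalent to the constraints $X\in AK_H$ and $\mathbb E\gamma(X)\le\alpha A$. It suffices to show that the optimal $X$ has finite support. We can then choose one cheapest preimage of each mass point.

The reflection $\xi\mapsto A\mathbf 1-\xi$ preserves mutual information. Mixing an input equally with its reflection does not decrease mutual information, and gives total mean $n_TA/2$. So the average constraint is inactive when $\alpha\ge n_T/2$, as noted in [12], and Theorem 1 applies.

In general, linear programming shows that $AK_H$ is a finite union of polygons on each of which $\gamma$ is affine. By scaling, $\gamma$ has a Lipschitz constant independent of $A$. As above, $S$ meets the sides of these polygons in a finite set. Evaluating (4) at $x=0$ gives
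$$\lambda\alpha A\le\mathsf C=O(\log A)\qquad(A\to\infty).$$
Thus $\lambda\to0$, and Proposition 7 applies for large $A$. ∎

## 4. The function $M$ at complex infinity

In Sections 4 and 5, $\mu$ satisfies the hypotheses of Theorem 3. Constants may depend on $\mu$ and $b$.

The set $S\cap\partial\Pi$ is finite, so $\Pi$ is a polygon. The rest of $S$ is a compact subset of its interior. For edge $j$, let $\nu_j$ be the outer unit normal, let $e_j$ be a unit tangent, and put $h_j=\max_{a\in\Pi}a\cdot\nu_j$. Define
$$s_j=z\cdot\nu_j,\qquad t_j=z\cdot e_j,\qquad Q_j(z)=\max(\operatorname{Re}s_j,0)^2-(\operatorname{Im}s_j)^2.$$
The function $Q_j$ will measure the size of the contribution of edge $j$. We omit $j$ when the edge is fixed.

### 4.1 Zero-free regions

Each edge has an exponential sum
$$\ell(\tau)=\sum_{a\in S\cap\text{edge}}\mu(\{a\})\,e^{\tau\,a\cdot e-|a|^2/2}.$$
It has at least two terms and is positive on $\mathbb R$. By Hadamard's theorem it has zeros, and these come in non-real conjugate pairs.

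Choose $B$ so large that the following hold.

**(i)** For each edge and for $|\operatorname{Re}\tau|\ge B$, one term of $\ell(\tau)$ has modulus at least twice the sum of the moduli of the others.

**(ii)** If $\operatorname{Re}w$ has distance at least $B$ from every ray $[0,\infty)\nu_j$, then $L(w)\ne0$ and $|m(w)|\le C$.

To obtain (ii), put $y=\operatorname{Re}w$. The ball of radius $B$ about $y$ lies in the normal cone of a vertex $a_0$. Hence $y\cdot(a_0-a)\ge B|a_0-a|$ for all $a\in S$. Since $a_0$ is an isolated atom, it contributes at least two thirds of $L(y)$ when $B$ is large. Then $|L(w)|\ge L(y)/3$, while $|\nabla L(w)|\le CL(y)$.

There is $\delta>0$ such that all points of $S$ off edge $j$ satisfy $a\cdot\nu_j\le h_j-\delta$. For $\operatorname{Re}\sigma\ge0$ and $|\operatorname{Re}\tau|\le B+1$, the function
$$e^{-h\sigma}L(\sigma\nu+\tau e)-\ell(\tau)$$
and its first derivatives are therefore $O(e^{-\delta\operatorname{Re}\sigma})$. This gives:

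**(iii)** Let $\tau$ range over a subset of $\{|\operatorname{Re}\tau|\le B+1\}$ on which $|\ell|$ is bounded below. For large $\operatorname{Re}\sigma$, we have $L(\sigma\nu+\tau e)\ne0$ and, uniformly,
$$m(\sigma\nu+\tau e)=h\nu+\frac{\ell'(\tau)}{\ell(\tau)}\,e+O(e^{-\delta\operatorname{Re}\sigma}).$$

By (i), this applies to $\mathcal T=[-B,B]\cup\{B\le|\operatorname{Re}\tau|\le B+1\}$.

### 4.2 The term belonging to one edge

Fix a smooth function $\kappa:\mathbb R\to[0,1]$ that equals $1$ on $[-B,B]$ and vanishes outside $(-B-1,B+1)$. For $t\in\mathbb C$, let $U(t)\subset\mathcal T$ be the path
$$v\longmapsto v+i(1-\kappa(v))\operatorname{Im}t,\qquad -B-1\le v\le B+1.$$
On this path, $|\operatorname{Im}(\tau-t)|\le|\operatorname{Im}t|$. Hence
$$\int_{U(t)}|\varphi(\tau-t)|\,|d\tau|\le Ce^{-\frac12\operatorname{Re}t^2+C|t|}. \tag{6}$$
Define
$$E(t)=\int_{U(t)}\frac{\ell'(\tau)}{\ell(\tau)}\varphi(\tau-t)\,d\tau.$$

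Fix a zero $\omega_0$ of $\ell$. Choose $G\ge3(|\omega_0|+B+3)$ so that $\ell$ has no zeros on $\operatorname{Im}\tau=\pm G$. Let $\Omega^\pm$ be the finite, nonempty set of zeros with $0<\pm\operatorname{Im}\omega<G$, and let $k_\omega$ denote multiplicity. Set
$$\Sigma^\pm=\{t:\ \pm\operatorname{Im}t\ge\max(G,|\operatorname{Re}t|/2)\}.$$
Put $N(t)=1+\max_{\omega\in\Omega^\pm}|\varphi(\omega-t)|$ on $\Sigma^\pm$, and $N(t)=1$ elsewhere. Then, for all $t$,
$$ce^{-\frac12\operatorname{Re}t^2-C|t|}\le N(t)\le1+Ce^{-\frac12\operatorname{Re}t^2+C|t|}. \tag{7}$$

**Lemma 8.** *We have $E(t)=O(N(t))$ everywhere. On $\Sigma^\pm$,*
$$E(t)=\pm2\pi i\sum_{\omega\in\Omega^\pm}k_\omega\varphi(\omega-t)+O(e^{-|t|}N(t)). \tag{8}$$
*For every small $\rho>0$ there is $R_\rho$ such that, for $\operatorname{Re}\sigma\ge R_\rho$ and all $t$,*
$$\int_{U(t)}m(\sigma\nu+\tau e)\varphi(\tau-t)\,d\tau=E(t)e+O(1)+O_\rho\big(e^{\rho|t|-\delta\operatorname{Re}\sigma}N(t)\big). \tag{9}$$

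*Proof.* The constant term $h\nu$ in (iii) contributes $O(1)$ to (9), since its path can be moved to the horizontal segment at height $\operatorname{Im}t$.

Outside $\Sigma^\pm$, either $t$ is bounded or $|\operatorname{Re}t|>2|\operatorname{Im}t|$. The right side of (6) is then bounded, and the claims follow from (iii).

Let $t\in\Sigma^+$; the other case is symmetric. Let $U'$ be the polygonal path through
$$-B-1+i\operatorname{Im}t,\qquad -B-1+iG,\qquad B+1+iG,\qquad B+1+i\operatorname{Im}t.$$
Replace $U(t)$ by $U'$ together with positively oriented circles of radius $\rho$ about the points of $\Omega^+$. This deformation uses only $\mathcal T$ and the rectangle $[-B-1,B+1]+i[0,G]$ with the open discs removed. On that set $|\ell|$ is bounded below. So the deformation is valid for $\ell'/\ell$ and, by (iii), for $m$ when $\operatorname{Re}\sigma\ge R_\rho$.

Since $\operatorname{Im}t\ge|t|/3$, on $U'$ we have
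$$|\varphi(\tau-t)|\le Ce^{-\frac12\operatorname{Re}t^2-(G/3-B-1)|t|}\le Ce^{-2|t|}N(t).$$
The length of $U'$ is $O(1+|t|)$, so the residue theorem gives (8). On the circles, $|\varphi(\tau-t)|\le Ce^{\rho|t|}N(t)$. Integrating the error term of (iii) over $U'$ and the circles gives (9). ∎

### 4.3 The expansion

**Proposition 9.** *Let $J$ be a nonempty set of edges. Let $\mathcal C\subset\mathbb C^2$ be a closed set, invariant under positive dilations, on whose nonzero points*
$$\min_{j\in J}Q_j>\max\Big(0,\max_{k\notin J}Q_k\Big).$$
*Then, on $\mathcal C$, with constants depending on $\mathcal C$,*
$$M(z)=\sum_{j\in J}E_j(t_j)\,e_j+O\Big(1+e^{-c|z|}\sum_{j\in J}N_j(t_j)\Big). \tag{10}$$

*Proof.* Write $z=x+i\eta$. Choose $R_0>B+1$ so large that the half-strips
$$\{y\cdot\nu_j\ge0,\ |y\cdot e_j|\le B+1\}$$
are disjoint where $|y|\ge R_0$. Also require that (iii) apply on $\mathcal T$ whenever $\operatorname{Re}\sigma\ge R_0-B-1$. Let $\chi:\mathbb R^2\to[0,1]$ be smooth, equal to $0$ for $|y|\le R_0$ and to $1$ for $|y|\ge R_0+1$. Define the smooth vector field
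$$\beta(y)=\chi(y)\Big[\eta-\sum_j\mathbf 1_{\{y\cdot\nu_j>0\}}\,\kappa(y\cdot e_j)(\eta\cdot e_j)e_j\Big].$$

At every point $y+iu\beta(y)$ with $0\le u\le1$, we have $L\ne0$ and $|m|\le C$. There are three cases.

- If $|y|\le R_0$, the point is real.
- If $|y|>R_0$, $y\cdot\nu_j>0$ and $|y\cdot e_j|\le B$ for some $j$, its $e_j$-coordinate is real, and (iii) applies.
- Otherwise (ii) applies.

Apply Stokes' theorem to the closed form $m(w)\varphi(w-z)\,dw_1\wedge dw_2$. Gaussian decay removes the boundary terms at infinity, and we get
$$M(z)=\int_{\mathbb R^2}m(y+i\beta)\,\varphi(y+i\beta-z)\det(I+iD\beta)\,dy.$$

Fix $\rho$, and take $R_1\ge\max(R_0+1,R_\rho)$. Let $T_j=\{y\cdot\nu_j\ge R_1,\ |y\cdot e_j|\le B+1\}$. Outside the $T_j$ and a fixed disc, $\beta=\eta$. That region contributes $O(1)$.

Everywhere, $|\beta-\eta|\le|\eta|$ and the determinant is $O((1+|\eta|)^2)$. So the remaining part of the disc contributes
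$$O\big(e^{-\frac12\operatorname{Re}z^2+C|z|}\big). \tag{11}$$

The contribution of $T_j$ is
$$I_j=\int_{R_1}^\infty\varphi(v-\operatorname{Re}s_j)\int_{U(t_j)}m\big((v+i\operatorname{Im}s_j)\nu_j+\tau e_j\big)\varphi(\tau-t_j)\,d\tau\,dv.$$
The outer Gaussian has mass at most $\exp(-\frac12\min(\operatorname{Re}s_j,0)^2)$ on $[R_1,\infty)$. Using (6) and $z^2=s_j^2+t_j^2$, we obtain
$$|I_j|\le Ce^{\frac12(Q_j(z)-\operatorname{Re}z^2)+C|z|}. \tag{12}$$
Next, $\int_{\mathbb R} e^{-\delta v}\varphi(v-\operatorname{Re}s_j)\,dv=e^{\delta^2/2-\delta\operatorname{Re}s_j}$. In particular, the Gaussian mass below $R_1$ is $O_\rho(e^{-\delta\operatorname{Re}s_j})$. So (9) gives
$$I_j=E_j(t_j)e_j+O(1)+O_\rho\big(e^{\rho|t_j|-\delta\operatorname{Re}s_j}N_j(t_j)\big). \tag{13}$$

By compactness and homogeneity, $\operatorname{Re}s_j\ge c|z|$ on $\mathcal C$ for $j\in J$. For small $\rho$, the errors in (13) therefore have the required size.

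Likewise, the gap in the hypothesis is at least $c|z|^2$. For $j\in J$ we have $Q_j-\operatorname{Re}z^2=-\operatorname{Re}t_j^2$. By (7), both (11) and the bounds (12) for edges outside $J$ are $O(e^{-c|z|^2+C|z|}N_j(t_j))$. This proves (10). ∎

## 5. Proof of Theorem 3

Suppose that the analytic set $\{M(z)=z+b\}$ has a non-isolated point. It is not all of $\mathbb C^2$, because $M$ is bounded on $\mathbb R^2$. So it contains a closed irreducible complex curve $\Gamma$. We use the maximum principle and the open mapping theorem on such curves [16].

Define
$$\Gamma_\infty=\Big\{\lim_{l\to\infty} z_l/r_l:\ z_l\in\Gamma,\ r_l\to+\infty\Big\}.$$
This set contains $0$. It has the following local maximum property.

**(MP)** *Let $p\in\Gamma_\infty$ and $r>0$. If $f$ is holomorphic near $\Gamma_\infty\cap B(p,r)$, then some $q\in\Gamma_\infty$ satisfies $|q-p|=r$ and $\operatorname{Re}f(q)\ge\operatorname{Re}f(p)$.*

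Indeed, let $z_l/r_l\to p$. For large $l$, the set $(\Gamma/r_l)\cap B(p,r)$ lies in the domain of $f$, by the definition of $\Gamma_\infty$. The maximum principle gives $q_l\in\Gamma/r_l$ on the bounding sphere with $\operatorname{Re}f(q_l)\ge\operatorname{Re}f(z_l/r_l)$. Take a subsequential limit.

### Step 1. No single edge dominates at a point of $\Gamma_\infty$

Fix an edge $j$ and consider the open cone
$$\mathcal D=\{Q_j>0\text{ and }Q_j>Q_k\text{ for all }k\ne j\}.$$
Suppose that $p=s\nu+te$ belongs to $\Gamma_\infty\cap\mathcal D$. In particular, $\operatorname{Re}s>|\operatorname{Im}s|$. Choose $z_l=s^{(l)}\nu+t^{(l)}e\in\Gamma$ with $z_l/r_l\to p$.

We will trap the tangential coordinate of $\Gamma$ in a disc and send its normal coordinate to infinity.

**(a) A circle on which the edge term is large.** Apply (10), with $J=\{j\}$, on a conic neighborhood of $p$. The $\nu$-component of $M(z_l)=z_l+b$ gives
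$$|s^{(l)}|\le C+Ce^{-c|z_l|}N(t^{(l)}).$$
Hence $N(t^{(l)})\ge e^{cr_l}$ for large $l$. By (7), it follows that
$$\operatorname{Re}t^2\le0,\qquad |t^{(l)}|\to\infty,\qquad |\operatorname{Re}t^{(l)}|\le|\operatorname{Im}t^{(l)}|+C.$$
After passing to a subsequence, the unit discs about the points $t^{(l)}$ all lie in the same one of $\Sigma^\pm$. Since $|t^{(l)}|=O(r_l)$, there is $\rho_0\in(0,1)$ such that $N(t^{(l)}+\tau)\ge e^{cr_l/2}$ for $|\tau|\le\rho_0$ and large $l$.

At $t^{(l)}+\tau$, the sum in (8) equals
$$\varphi(t^{(l)}+\tau)\sum_\omega k_\omega e^{\omega t^{(l)}-\omega^2/2}\,e^{\omega\tau}.$$
Normalize the coefficients of the functions $e^{\omega\tau}$ to have maximum modulus one. Along a subsequence they converge, and the limit is a nonzero exponential sum in $\tau$. Choose $\rho_1\in(0,\rho_0)$ so that this sum has no zero on $|\tau|=\rho_1$. By (8), for large $l$ and suitable $c>0$,
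$$|E(t')|\ge cN(t')\quad\text{and}\quad N(t')\ge e^{cr_l}\qquad\text{when }|t'-t^{(l)}|=\rho_1. \tag{14}$$

**(b) A ray that stays in $\mathcal D$.** If $\operatorname{Re}t^2<0$, let $\zeta=\pm i\bar t$, with the sign chosen so that $\operatorname{Re}\zeta>0$. If $\operatorname{Re}t^2=0$, let $\zeta=1$. In both cases $\operatorname{Re}\zeta>|\operatorname{Im}\zeta|$. We claim that
$$\zeta\nu\in\mathcal D,\qquad p+u\zeta\nu\in\mathcal D\quad\text{for all }u\ge0. \tag{15}$$
The first assertion follows directly from $\nu\cdot\nu_k<1$ for $k\ne j$.

For the second, put $s(u)=s+u\zeta$. Along the ray,
$$Q_j=\operatorname{Re}s(u)^2=\big(\operatorname{Re}s(u)-\operatorname{Im}s(u)\big)\big(\operatorname{Re}s(u)+\operatorname{Im}s(u)\big)$$
is positive and increasing. The ratio
$$\varrho(u)=\frac{\operatorname{Re}(s(u)t)}{\operatorname{Re}(s(u)^2-t^2)}$$
moves monotonically toward zero without changing sign. When $\operatorname{Re}t^2<0$, this holds because its numerator is constant. Otherwise $t=v(1\pm i)$ with $v$ real, and $\varrho(u)=v/(\operatorname{Re}s(u)\pm\operatorname{Im}s(u))$.

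Consider another normal $\nu_k=\nu\cos\theta+e\sin\theta$, and let $s_k(u)=s(u)\cos\theta+t\sin\theta$. Whenever $\operatorname{Re}s_k(u)\le0$, we have $Q_k\le0<Q_j$. This covers $\nu_k=-\nu$, so assume $\sin\theta\ne0$. Then
$$\operatorname{Re}s(u)^2-\operatorname{Re}s_k(u)^2=\sin^2\theta\;\operatorname{Re}(s(u)^2-t^2)\,\big(1-2\varrho(u)\cot\theta\big).$$
Once this expression is positive, it stays positive as $u$ increases.

Suppose that $\operatorname{Re}s_k(u)>0$. If $\operatorname{Re}s_k(0)>0$, the expression is positive at $0$, because $p\in\mathcal D$. Otherwise $\operatorname{Re}s_k(u')=0$ for some $u'\in[0,u)$, and the expression is positive at $u'$. In both cases $Q_k<Q_j$ at $u$. This proves (15).

**(c) Following the curve.** By (15), the cone of nonnegative combinations of $p$ and $\zeta\nu$ has a closed conic neighborhood $\mathcal C\subset\mathcal D\cup\{0\}$. For large $l$, this neighborhood contains all the discs
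$$\Delta_u=\{(s^{(l)}+u\zeta)\nu+t'e:\ |t'-t^{(l)}|\le\rho_1\},\qquad u\ge0.$$
Indeed, their points differ by $o(r_l)$ from $r_lp+u\zeta\nu$, which has norm at least $r_l\operatorname{Re}s$.

On the boundary circle of each $\Delta_u$, (10) and (14) give
$$|e\cdot(M(z)-z-b)|\ge cN(t')-Cr_l-Ce^{-cr_l}N(t')>0$$
for large $l$, uniformly in $u$. Fix such an $l$. Then $\Gamma$ misses all these circles.

The set of $u\ge0$ for which $\Gamma$ meets $\Delta_u$ is closed and contains $0$. It is also open in $[0,\infty)$. To see this, note that $z\cdot\nu$ is not constant on $\Gamma$, since otherwise $\Gamma$ would be the complex line containing $\Delta_0$ and its boundary circle. So $z\cdot\nu$ is an open map on $\Gamma$, and every intersection with the interior of a disc persists for nearby $u$.

Thus $\Gamma$ meets every $\Delta_u$. At an intersection point, the $\nu$-component of (10) gives
$$|s^{(l)}+u\zeta|\le C+C\max_{|t'-t^{(l)}|\le\rho_1}N(t').$$
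The right side does not depend on $u$, which is a contradiction. Hence $\Gamma_\infty\cap\mathcal D=\varnothing$.

### Step 2. Ties between edges are confined to thin sets

Let $p=\lim z_l/r_l\in\Gamma_\infty$ satisfy $\max_jQ_j(p)>0$. Let $J$ be the set of edges attaining this maximum. By Step 1, $|J|\ge2$.

For $j\in J$ we have $\operatorname{Re}s_j(p)>0$, so these normals are pairwise nonparallel. The real quadratic form $v\mapsto\operatorname{Re}(p\cdot v)^2$ takes the same positive value on each of them. Three pairwise nonparallel vectors determine a quadratic form on $\mathbb R^2$. If $|J|\ge3$, the form would therefore be a positive multiple of $|v|^2$. But it is nonpositive when $v\perp\operatorname{Re}p$.

Hence $J=\{j,k\}$, the tangents $e_j,e_k$ are independent, and
$$\operatorname{Re}t_j(p)^2=\operatorname{Re}t_k(p)^2=:q.$$
Apply (10) with this $J$ near $p$. There are three cases.

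- If $q>0$, then (7) shows that $M(z_l)$ is bounded. This contradicts $M(z_l)=z_l+b$.
- If $q=0$, then $t_j(p)$ lies on one of the two lines $\operatorname{Re}t=\pm\operatorname{Im}t$.
- If $q<0$, then $t_j(p)$ or $t_k(p)$ lies on a line $\operatorname{Re}((\omega-\omega')t)=0$, where $\omega\ne\omega'$ belong to $\Omega^+\cup\Omega^-$ for the corresponding edge.

To prove the last assertion, suppose that it fails. Along $z_l$, a single term then dominates each sum (8). So $|E_j|\ge cN_j$ and $|E_k|\ge cN_k$. Independence of $e_j,e_k$, together with (10) and (7), gives
$$|M(z_l)|\ge c(N_j+N_k)\ge ce^{cr_l^2}.$$
This contradicts $|M(z_l)|=O(r_l)$.

We conclude that $\Gamma_\infty\cap\{\max_jQ_j>0\}$ is covered by finitely many closed sets of the form
$$\mathcal Y=\{\operatorname{Im}f_1=\operatorname{Im}f_2=0\},\qquad f_1=a\,t_j,\quad f_2=i(t_j^2-t_k^2),$$
where $a\in\mathbb C\setminus\{0\}$ and $e_j,e_k$ are independent.

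### Step 3. The thin sets are impossible

Suppose that $\Gamma_\infty\cap\{\max_jQ_j>0\}$ is nonempty. Take a minimal subcover by the sets $\mathcal Y$, and a point $p$ covered by only one of them. Near $p$, all of $\Gamma_\infty$ lies in that one set $\mathcal Y$. Consider the polynomial
$$f=-(f_1-f_1(p))^2-(f_2-f_2(p))^2.$$
It is real and nonpositive on $\mathcal Y$, and it vanishes at $p$. Its zeros on $\mathcal Y$ have prescribed values of $t_j$ and $t_k^2$, so there are at most two of them. This contradicts (MP) on a small sphere about $p$.

Therefore $Q_j\le0$ on $\Gamma_\infty$ for every $j$.

### Step 4. Conclusion

In particular, no $s_j$ takes a positive real value on $\Gamma_\infty$. Choose two nonparallel edges, numbered $1$ and $2$. With principal branches, the function
$$f=-(1-s_1)^{1/4}-(1-s_2)^{1/4}$$
is holomorphic near $\Gamma_\infty$. It satisfies
$$\operatorname{Re}f\le-2^{-1/2}\big(|1-s_1|^{1/4}+|1-s_2|^{1/4}\big),$$
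and the right side tends to $-\infty$ as $|z|\to\infty$. This contradicts (MP) on a large sphere about $0\in\Gamma_\infty$.

This proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎

## 6. Proof of Proposition 4

Let $\mathcal R$ be the set of continuous even functions from the unit circle to $[0,1/2]$, with the uniform norm. For $r\in\mathcal R$, let $\mu_r$ be the image of $\varsigma$ under $\theta\mapsto r(\theta)\theta$. Put $f_r=F(0)-F$, where $F$ belongs to $\mu_r$.

The function $f_r$ is even and real analytic. By (3), $\frac34I\preceq\nabla^2f_r\preceq I$. For each $\theta$ there is therefore a unique $(Tr)(\theta)>0$ with
$$f_r\big((Tr)(\theta)\,\theta\big)=\tfrac1{16},$$
and it lies in $[8^{-1/2},6^{-1/2}]$.

Implicit differentiation gives a uniform Lipschitz bound for $Tr$. Also $f_r$ depends continuously on $r$, uniformly on compact sets. So $T:\mathcal R\to\mathcal R$ is continuous and has relatively compact image. Schauder's theorem gives a fixed point $r$.

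The body $K=\{f_r\le1/16\}$ is symmetric and strictly convex, with analytic boundary. The law $\mu_r$ is carried by $\partial K$, where $F$ attains its minimum over $K$. Hence $\mu_r$ is optimal. If $K$ were a disc, uniqueness would make $\mu_r$ rotation invariant, and $\varsigma$ would be uniform. ∎

## 7. Proof of Theorem 5

For compact $K\subset\mathbb R^n$, put $W(K)=(2\pi e)^{n/2}e^{\operatorname{Cap}(K)}$. Let $\mu_K$ be $W(K)$ times the optimal law, and let $g_K=\varphi*\mu_K$. Then (5) holds with $\psi=0$, and
$$W(K)=\int g_K.$$
Set $g_\varnothing=0$. With $d=\operatorname{dist}(y,K)$, Lemma 6 gives
$$ce^{-d^2}\le g_K(y)\le Ce^{-d^2/4},\qquad |\partial^\beta\sqrt{g_K}|\le C_\beta(1+d)^{|\beta|}\sqrt{g_K}. \tag{16}$$
For the derivative bound, note that $\partial^\beta g_K/g_K$ is the posterior mean of a polynomial of degree $|\beta|$ in $a-y$. In particular, all derivatives of $\sqrt{g_K}$ are bounded independently of $K$.

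The next lemma says that $g_K$ depends only on the nearby part of $K$. Testing the optimality conditions against a weight is an idea used for scalar channels in [2, 3]. Working with square roots lets us use it up to the boundary of $K$.

**Lemma 10.** *If compact sets $K_1,K_2$ agree in $B(y_0,R)$, where $R\ge1$, then for every $k$,*
$$|g_{K_1}(y_0)-g_{K_2}(y_0)|\le C_{n,k}R^{-k}.$$

*Proof.* Take $y_0=0$ and $R$ large. If the sets miss $B(0,\sqrt R)$, use (16). Otherwise, abbreviate $g_i=g_{K_i}$ and put
$$\Lambda=\log(g_1/g_2),\qquad w=\sqrt{g_1}-\sqrt{g_2},\qquad u=\sqrt{g_1}+\sqrt{g_2}.$$
Let $\sqrt R\le r\le R/10$. On $B(0,2r)$ the distances to $K_1$ and $K_2$ agree; call their value $d$. Everywhere, $|\Lambda(y)|\le C(r^2+|y|^2)$.

Choose a smooth $\chi\ge0$ that equals $1$ on $B(0,r)$, is supported in $B(0,2r)$, and satisfies $|\partial^\beta\chi|\le C_\beta r^{-|\beta|}$. By (5),
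$$\int\Lambda\;\varphi*\big(\chi(\mu_1-\mu_2)\big)\,dy=-\int\chi F_1\,d\mu_2-\int\chi F_2\,d\mu_1\le0.$$

Fix a large integer $q$. In the convolution, expand $\chi(a)$ about $y$ to order $q-1$. Any polynomial times $\varphi$ is a linear combination of derivatives of $\varphi$, so each term involves only derivatives of $g_1-g_2=uw$. By Lemma 6(a), the remainder is $O(r^{-q})$, and for $|y|>3r$ it is $O(e^{-(|y|-2r)^2/4})$. Therefore
$$\int\chi\Lambda uw\le\frac Cr\sum_{|\beta|<q}\int_{B(0,2r)}|\Lambda|\,|\partial^\beta(uw)|+Cr^{n+2-q}. \tag{17}$$

Since $w/u=\tanh(\Lambda/4)$, we have $\Lambda uw\ge4w^2$ and $|\Lambda|u\le(4+|\Lambda|)|w|$. By (16) and the product rule, the integrands on the right of (17) are at most
$$C(1+d)^{q+2}\,|w|\sum_{|\beta|\le q}|\partial^\beta w|.$$
Again by (16), the region $d>\log r$ contributes less than every power of $1/r$.

Put $\mathcal H(r)=\int_{B(0,r)}w^2$. On balls of radius at least one, the standard interpolation inequality
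$$\|w\|_{H^q}\le C\big(\epsilon^{-q}\|w\|_{L^2}+\epsilon^{q'-q}\|w\|_{H^{q'}}\big),\qquad 0<\epsilon\le1,$$
holds uniformly. Take $\epsilon=r^{-1/(8q)}$ and $q'$ large. Since all derivatives of $w$ are bounded,
$$\|w\|_{H^q(B(0,2r))}^2\le Cr^{1/4}\mathcal H(2r)+Cr^{-q}.$$
Substituting in (17) and absorbing powers of $\log r$ gives
$$\mathcal H(r)\le Cr^{-1/2}\mathcal H(2r)+Cr^{n+2-q}.$$
Iterate this $2q$ times from $r=\sqrt R$, and use $\mathcal H(r)\le Cr^n$. We get $\mathcal H(\sqrt R)\le CR^{(n+2-q)/2}$.

Finally, $w$ is uniformly bounded and Lipschitz, so $|w(0)|^{n+2}\le C\mathcal H(1)$. Since $u$ is bounded and $q$ is arbitrary, the lemma follows. ∎

**Polynomiality.** Write $K=\{x:\nu_j\cdot x\le h_j\text{ for all }j\}$, with one unit normal for each facet. For fixed $R$, put
$$D_j(y)=\min(R,\ Ah_j-\nu_j\cdot y).$$
The vector $D(y)$ determines the set $(AK-y)\cap B(0,R)$. Let $\Phi_R(D)$ be the value at $0$ of the function $g$ belonging to this set.

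The function $\Phi_R$ is bounded and vanishes if some $D_j<-R$. It is Borel, because uniqueness of the optimizer makes $g_K(0)$ continuous in $K$ for the Hausdorff metric. By Lemma 10 and (16), for $A\ge R$,
$$W(AK)=p_R(A)+O(A^nR^{-k}),\qquad p_R(A):=\int\Phi_R(D(y))\,dy. \tag{18}$$

Let $\varpi_A$ be the image of Lebesgue measure under $D$, restricted to the cube $\{|D_j|\le R\text{ for all }j\}$. For $v$ in this cube,
$$\varpi_A\{D\ge v\}=V(Ah-v),\qquad V(b):=\operatorname{vol}\{y:\nu_j\cdot y\le b_j\text{ for all }j\}.$$

The possible vertices of the last polytope are linear functions of $b$. Its face structure is determined by the signs of finitely many linear forms in $b$. For fixed signs, a fixed triangulation shows that $V$ is a polynomial of degree at most $n$.

There is $C_0\ge1$, depending only on $K$, such that these signs are constant along $b=Ah-v$ for $A\ge C_0R$. Indeed, each form either vanishes at $h$ or, for such $A$, has the sign of its value at $h$. So $V(Ah-v)$ is a polynomial in $A$ on that range.

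Orthants determine finite measures. By Lagrange interpolation in $A$, the measure $\varpi_A$, and hence $p_R(A)$, is polynomial of degree at most $n$ for $A\ge C_0R$.

By (18), $p_R-p_{2R}=O(R^{n-k})$ on $[2C_0R,4C_0R]$. The coefficients of these polynomials therefore converge along $R=2^l$, with error smaller than every power of $1/R$. Call the limit $P_K$. Taking $R$ comparable to $A$ in (18) gives $W(AK)=P_K(A)+O(A^{-k})$ for every $k$.

**The two leading coefficients.** Fix $R$ and let $A\to\infty$. The points for which all $D_j\ge-R$ and at least two $D_j<R$ have total volume $O(A^{n-2})$. At all other contributing points, $\Phi_R$ depends only on $\min_jD_j$. By rotation invariance, this dependence is the same for all facets and all polytopes. Hence
$$p_R(A)=a_R\operatorname{vol}(K)A^n+b_R\operatorname{area}(\partial K)A^{n-1}+O(A^{n-2}),$$
with $a_R,b_R$ independent of $K$.

For a cube, independent coordinates are optimal, so $W([-A,A]^n)=W([-A,A])^n$. Comparing with (2) gives $a_R\to1$ and $b_R\to\alpha_*$. ∎
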